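\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ECT}{\operatorname{ECT}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand\define[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Do Two Sets Suffice?]{Do Two Sets Suffice? \\ Inclusion--Exclusion in the Plane and other Extension Results for Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52B45, 52A10; Secondary: 52A20}
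\keywords{Valuations, inclusion--exclusion, convex ring, Euler calculus}

\begin{document}

\begin{abstract}
A valuation on convex bodies obeys the inclusion--exclusion rule for two bodies whose union is convex.
It is a long-standing question whether it must then obey the rule for any finite number of bodies.
The answer has been known for valuations on polytopes since 1957 and for continuous valuations since 1978.
We approach part of the question one direction at a time, in the manner of the Euler Characteristic Transform.
In every dimension, we show that each linear relation among convex bodies is respected by every valuation once an arbitrarily small multiple of a suitable body is added to all of its terms.
It follows that continuity along Minkowski rays is enough for inclusion--exclusion.
We also show that no continuity is needed when the union is a polytope, whatever the bodies that cover it.
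Our main result settles the question in the plane: every valuation on planar convex bodies, with values in any abelian group, satisfies inclusion--exclusion.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the gap between two meanings of the word ``additive.''
A function $\varphi$ on the compact convex subsets of $\R^d$ is a \define{valuation} if $\varphi(\varnothing)=0$ and
\begin{equation}\label{eq:two}
\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)
\end{equation}
whenever $K\cup L$ is convex.
It is \define{fully additive} if
\begin{equation}\label{eq:IE}
\varphi(K)=\sum_{\varnothing\neq I\subseteq\{1,\ldots,m\}}(-1)^{|I|-1}\,\varphi\Big(\bigcap_{i\in I}A_i\Big)
\end{equation}
whenever a convex body $K$ is the union of convex bodies $A_1,\ldots,A_m$.
The first property is the one that gets checked in practice.
The second is the one that gets used, since it is exactly what allows $\varphi$ to be evaluated on finite unions of convex bodies and integrated against their indicator functions.
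On a lattice of sets the two agree, by induction on $m$.
For convex bodies this induction cannot start, because three convex bodies can have a convex union while no two of them do.

Does \eqref{eq:two} imply \eqref{eq:IE} anyway?
Volland~\cite{Volland} proved that it does for valuations on polytopes, and Perles and Sallee~\cite{PerlesSallee} gave another proof.
Groemer~\cite{Groemer78} proved that it does for valuations on convex bodies that are continuous, and continuity along decreasing sequences is enough; see~\cite[\S 6.2]{Schneider}.
Whether the continuity hypothesis can be dropped is recorded as an open question as recently as~\cite{ITV}.
A passing remark in~\cite[\S 3]{Knoerr} says that the result for polytopes does not carry over to general valuations on convex bodies, but we know of no published example.
To our knowledge the question has not been answered in the literature even for $d=2$.

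In Sections~\ref{sec:ECT} and~\ref{sec:Minkowski} we take our point of view from the work of Curry, Mukherjee and Turner~\cite{CMT} on the Euler Characteristic Transform (ECT), which was introduced in~\cite{TMB}.
Two of their observations are relevant here.
The first, which comes from Schapira's inversion theorem~\cite{Schapira} and was found independently in~\cite{GLM}, is that an identity between shapes can be tested one direction at a time.
The second is that the directions can be cut into finitely many strata, over each of which the shape is controlled by a single piece of data.
They use these facts to recover a shape from finitely many measurements.
We use a convex counterpart of the first to study the identity \eqref{eq:IE}, and our subdivision of the circle in Section~\ref{sec:plane} resembles the second.

The first observation works in every dimension.
In Section~\ref{sec:ECT} we recall that a linear relation among convex bodies says precisely that, in each direction, the jumps of their Euler curves cancel.
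In Section~\ref{sec:Minkowski} we show that these jumps can be sorted, in all directions at once, using nothing but \eqref{eq:two}.
The price is that a fixed body $M$ must be added to every term.
Theorem~\ref{thm:tM} shows that any positive multiple of $M$, however small, will do.
As a consequence, Corollary~\ref{cor:rays} replaces Groemer's hypothesis by the weaker condition that $\varphi(K+tM)\to\varphi(K)$ as $t\downarrow0$.

To remove continuity altogether we turn the problem into a geometric one.
Section~\ref{sec:splitting} asks whether $K$ can be written as a union of two convex bodies, and each of these as a union of two convex bodies, and so on, until every piece lies in one of the $A_i$.
If finitely many rounds suffice, then \eqref{eq:IE} holds for every valuation.
Theorem~\ref{thm:polytope} shows that this happens whenever $K$ is a polytope, even if the $A_i$ are not.

Finally, in Section~\ref{sec:plane} we stratify the circle of directions and answer the question of our title for $d=2$.
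Our main result, Theorem~\ref{thm:main}, says that \emph{every valuation on planar convex bodies is fully additive}.
No continuity, measurability, boundedness or invariance is assumed.
Behind this is a uniform bound: a planar convex body covered by $m$ convex bodies can always be split in at most
\[
D(m)=m\,\big(3+\lceil\log_2 m\rceil\big)
\]
rounds.
The number of strata may be arbitrarily large, but it does not appear in the bound, because strata that are far enough apart can be treated in the same round.
We do not decide the question for arbitrary valuations when $d\geq3$.

\section{Background on Valuations}

We write $\K^d$ for the set of compact convex subsets of $\R^d$ and call its members \define{convex bodies}.
A convex body may be empty or have empty interior.
Valuations take values in an arbitrary abelian group $G$.
The \define{support function} of a nonempty body $K$ is $h_K(u)=\max_{x\in K}x\cdot u$.
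It determines $K$, and it satisfies $h_{K+L}=h_K+h_L$, where $K+L$ is the Minkowski sum.

\begin{defn}
A \define{convex chain} is a finite integer combination of indicator functions of convex bodies.
The group of convex chains on $\R^d$ is written $\V^d$.
The \define{convex ring} is the family of finite unions of convex bodies.
\end{defn}

The reason to care about \eqref{eq:IE} is the following equivalence.

\begin{thm}[\cite{Groemer78}; see {\cite[\S 6.2]{Schneider}}]\label{thm:groemer}
For a valuation $\varphi:\K^d\to G$ the following are equivalent:
\begin{enumerate}
\item $\varphi$ is fully additive;
\item $\varphi$ extends to a function on the convex ring that satisfies \eqref{eq:two} for all pairs;
\item there is a homomorphism $\V^d\to G$ that sends $1_K$ to $\varphi(K)$ for all $K\in\K^d$.
\end{enumerate}
The extensions in (2) and (3) are unique.
\end{thm}

The basic example is the Euler characteristic.

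\begin{thm}[\cite{Hadwiger}]\label{thm:chi}
There is a homomorphism $\chi:\V^d\to\Z$ with $\chi(1_K)=1$ for every nonempty convex body $K$.
\end{thm}

We will also need a standard fact about pairs with convex union; compare~\cite{Sallee}.

\begin{lem}\label{lem:min}
Let $K,L,M$ be nonempty convex bodies and suppose that $K\cup L$ is convex.
Then $K\cap L\neq\varnothing$ and $h_{K\cap L}=\min(h_K,h_L)$.
Moreover
\[
(K+M)\cup(L+M)=(K\cup L)+M,\qquad (K+M)\cap(L+M)=(K\cap L)+M.
\]
\end{lem}
\begin{proof}
Fix $u$ and choose $x\in K$ and $y\in L$ that attain $h_K(u)$ and $h_L(u)$.
The segment $[x,y]$ is connected and is covered by the closed sets $K$ and $L$, so it meets $K\cap L$.
Hence $h_{K\cap L}(u)\geq\min(h_K(u),h_L(u))$, and the reverse inequality is clear.
The identity for unions is immediate.
It shows that $K+M$ and $L+M$ have convex union, so their intersection has support function $\min(h_K,h_L)+h_M$.
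\end{proof}

\section{Injectivity of the Euler Characteristic Transform on Convex Chains}\label{sec:ECT}

Theorem~\ref{thm:chi} lets us define Euler curves for convex chains, whether or not the bodies involved are definable.

\begin{defn}
The \define{Euler Characteristic Transform} of $\alpha\in\V^d$ is the function
\[
\ECT(\alpha)(v,t)=\chi\big(\alpha\cdot 1_{\{x\cdot v\leq t\}}\big),\qquad (v,t)\in S^{d-1}\times\R.
\]
For fixed $v$, the resulting function of $t$ is the \define{Euler curve} of $\alpha$ in direction $v$.
\end{defn}

The Euler curve of a nonempty convex body $K$ has a single jump, from $0$ to $1$, at $t=-h_K(-v)$.
This link between the ECT and the support function is discussed further in~\cite{Gacias}.
It suggests the following definition.

\begin{defn}
A formal sum $\sum_j n_j[K_j]$ of nonempty convex bodies with integer coefficients is \define{balanced} if
\[
\sum_{j:\ h_{K_j}(u)=r}n_j=0\qquad\text{for all }u\in\R^d\text{ and }r\in\R.
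\]
\end{defn}

The next statement is the counterpart, for convex chains, of the injectivity theorem of~\cite{CMT,GLM}.
In the language of support functions it goes back to Groemer~\cite{Groemer77}; see also~\cite{PK}.
We include a short proof.

\begin{thm}\label{thm:injective}
Let $\alpha=\sum_j n_j1_{K_j}$ with every $K_j$ nonempty.
The following are equivalent: (1) $\alpha=0$; (2) $\ECT(\alpha)=0$; (3) $\sum_jn_j[K_j]$ is balanced.
\end{thm}
\begin{proof}
Clearly (1) implies (2).
For a unit vector $u$, the sum in the definition of balance is the jump at $t=-r$ of the Euler curve of $\alpha$ in direction $-u$.
So (2) gives balance for unit vectors, and for all $u\neq0$ by homogeneity.
Summing over $r$ gives $\sum_jn_j=0$, which is the case $u=0$.

Now assume (3) and fix $x\in\R^d$.
For $\epsilon>0$ consider the convex bodies
\[
Q_j=\{u\in\R^d \mid |u|\leq1,\ h_{K_j}(u)\leq x\cdot u-\epsilon\}.
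\]
Balance gives $\sum_jn_j1_{Q_j}=0$.
If $x\in K_j$, then $Q_j$ is empty.
If $x\notin K_j$, then $Q_j$ is nonempty for all small $\epsilon$, by strict separation.
Applying $\chi$ for a small $\epsilon$ yields $\sum_{j:\,x\notin K_j}n_j=0$.
Since $\sum_jn_j=0$, we get $\alpha(x)=0$.
\end{proof}

Together, Theorems~\ref{thm:groemer} and~\ref{thm:injective} say that a valuation is fully additive exactly when it factors through the ECT by a homomorphism.

\section{Inclusion--Exclusion after Minkowski Addition}\label{sec:Minkowski}

In this section we show that every balanced sum is a consequence of \eqref{eq:two}, provided that we first thicken its terms.
It is convenient to treat all valuations at once, as McMullen~\cite{McMullen} does for polytopes.

\begin{defn}
Let $\U$ be the abelian group with one generator $[K]$ for each nonempty convex body in $\R^d$, and with the relations $[K\cup L]+[K\cap L]=[K]+[L]$ whenever $K\cup L$ is convex.
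We call $\U$ the \define{universal group}.
\end{defn}

Every valuation induces a homomorphism on $\U$.
By Lemma~\ref{lem:min}, the rule $[K][L]=[K+L]$ makes $\U$ into a commutative ring with identity $[\{0\}]$.
For each $s>0$, the dilation $[K]\mapsto[sK]$ is an automorphism of this ring.

Our first lemma says that any two bodies acquire a convex union once we add their convex hull to both.

\begin{lem}\label{lem:hullsum}
Let $K$ and $L$ be nonempty convex bodies and let $H=\conv(K\cup L)$.
Then $[H]([K]+[L])=[H]^2+[K][L]$ in $\U$.
\end{lem}
\begin{proof}
A point of $H+H=2H$ has the form $2(1-\lambda)x+2\lambda y$ with $x\in K$, $y\in L$ and $\lambda\in[0,1]$.
If $\lambda\leq1/2$, it equals $x+((1-2\lambda)x+2\lambda y)$ and so lies in $K+H$.
If $\lambda\geq1/2$, it lies in $L+H$ by symmetry.
Thus $(K+H)\cup(L+H)=H+H$ is convex.
By Lemma~\ref{lem:min}, the intersection of these two bodies has support function
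\[
\min(h_K,h_L)+h_H=\min(h_K,h_L)+\max(h_K,h_L)=h_K+h_L,
\]
so it is $K+L$.
The claim is now a defining relation of $\U$.
\end{proof}

This identity is the compare-and-exchange step that we need in order to sort the jumps of Euler curves.

\begin{prop}\label{prop:sort}
If $z\in\U$ is represented by a balanced sum, then $[M]z=0$ for some nonempty convex body $M$.
\end{prop}
\begin{proof}
Let $\U'$ be the localization of $\U$ at the multiplicative set of all classes $[M]$.
We must show that $z$ becomes zero in $\U'$.

Let $\mathcal{D}$ be the group of differences of support functions.
For $f=h_K-h_L$, define $e(f)=[K]/[L]\in\U'$.
This is well defined, because $h_K-h_L=h_{K'}-h_{L'}$ forces $K+L'=K'+L$.
Any two elements of $\mathcal{D}$ can be written as $f=h_K-h_N$ and $g=h_L-h_N$ with the same $N$.
With $H=\conv(K\cup L)$ we have
\[
\max(f,g)=h_H-h_N,\qquad \min(f,g)=h_{K+L}-h_{H+N}.
\]
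So $\mathcal{D}$ is closed under pointwise maxima and minima.
Dividing the identity of Lemma~\ref{lem:hullsum} by $[H][N]$ gives
\begin{equation}\label{eq:exchange}
e(f)+e(g)=e(\min(f,g))+e(\max(f,g)).
\end{equation}

By repeating bodies we may write $z=\sum_{j=1}^n[K_j]-\sum_{j=1}^n[L_j]$, where for each $u$ the lists $(h_{K_j}(u))_j$ and $(h_{L_j}(u))_j$ are permutations of one another.
Bubble sort is a fixed finite sequence of replacements $(a,b)\mapsto(\min(a,b),\max(a,b))$ that sorts every list of $n$ real numbers.
Apply it pointwise to the two lists of functions $(h_{K_j})_j$ and $(h_{L_j})_j$.
Both end up as the same list of functions.
By \eqref{eq:exchange}, no step changes the sum of $e$ over a list.
Hence $\sum_j[K_j]=\sum_j[L_j]$ in $\U'$.
\end{proof}

The body $M$ produced by sorting is as large as the bodies in the relation.
The Hilbert basis theorem allows us to shrink it.

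\begin{thm}\label{thm:tM}
Let $K_1,\ldots,K_n$ be nonempty convex bodies in $\R^d$ and suppose that $\sum_jn_j1_{K_j}=0$.
Then there is a convex body $M$ containing the origin such that
\[
\sum_jn_j\,\varphi(K_j+tM)=0
\]
for every $t>0$ and every valuation $\varphi$ on $\K^d$.
\end{thm}
\begin{proof}
For $u\in\R^d$, consider the ring homomorphism from $\Z[X_1,\ldots,X_n]$ to the group ring of $(\R,+)$ that sends $X_j$ to the group element $h_{K_j}(u)$.
Let $\mathcal{I}$ be the intersection of the kernels of these homomorphisms.
Then $\mathcal{I}$ is an ideal, and a polynomial $\sum_\beta c_\beta X^\beta$ lies in $\mathcal{I}$ exactly when $\sum_\beta c_\beta[\beta_1K_1+\cdots+\beta_nK_n]$ is balanced.
By the Hilbert basis theorem, $\mathcal{I}$ has finitely many generators $P_1,\ldots,P_q$.

For $s>0$, let $\Psi_s:\Z[X_1,\ldots,X_n]\to\U$ be the ring homomorphism that sends $X_j$ to $[sK_j]$.
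Proposition~\ref{prop:sort} provides bodies $M_l$ with $[M_l]\Psi_1(P_l)=0$.
Let $M$ be a translate of $M_1+\cdots+M_q$ that contains the origin, so that $[M]\Psi_1(P_l)=0$ for all $l$.
Dilating by $s$ gives $[sM]\Psi_s(P_l)=0$.
Since the $P_l$ generate $\mathcal{I}$, we conclude that
\[
[sM]\,\Psi_s(P)=0\qquad\text{for all }P\in\mathcal{I}\text{ and }s>0.
\]

Given $t>0$, choose an integer $k>1/t$.
By Theorem~\ref{thm:injective} the sum $\sum_jn_j[K_j]$ is balanced, and therefore so is $\sum_jn_j[kK_j]$.
Thus $P=\sum_jn_jX_j^k$ lies in $\mathcal{I}$.
Convexity gives $[\frac1kK_j]^k=[K_j]$, so $\Psi_{1/k}(P)=\sum_jn_j[K_j]$.
This element is annihilated by $[\frac1kM]$, and hence by $[tM]=[(t-\frac1k)M][\frac1kM]$.
Applying $\varphi$ finishes the proof.
\end{proof}

\begin{cor}[Continuity along Rays]\label{cor:rays}
Let $\varphi$ be a valuation on $\K^d$ with values in a Hausdorff topological abelian group.
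Suppose that $\varphi(K+tM)\to\varphi(K)$ as $t\downarrow0$, for every nonempty $K$ and every $M$ containing the origin.
Then $\varphi$ is fully additive.
\end{cor}
\begin{proof}
The indicator function is fully additive, so each instance of \eqref{eq:IE} comes from a relation $\sum_jn_j1_{K_j}=0$.
Apply Theorem~\ref{thm:tM} and let $t\downarrow0$.
\end{proof}

\begin{rmk}[Comparison with Groemer's Theorem]
The bodies $K+tM$ decrease to $K$, so continuity along decreasing sequences implies our hypothesis.
The converse fails.
Let $p(K)\in\R^2$ be the lexicographically largest point of a nonempty planar body $K$.
Then $p(K+tM)=p(K)+tp(M)$, and $p$ is a valuation because Lemma~\ref{lem:min} gives $(K\cup L)+(K\cap L)=K+L$.
However, if $K=\{0\}\times[-1,1]$ and $K_j=\conv(K\cup\{(1/j,0)\})$, then $p(K_j)\to(0,0)$ while $p(K)=(0,1)$.
\end{rmk}

\section{Splitting a Covered Body}\label{sec:splitting}

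From here on we make no continuity assumption, so we cannot pass to a limit in the values of $\varphi$.
We need a derivation of \eqref{eq:IE} that uses \eqref{eq:two} only finitely often.
Throughout this section $\cA=(A_1,\ldots,A_m)$ is a family of convex bodies in $\R^d$.

\begin{defn}
A convex body $M$ has \define{depth} at most $0$ with respect to $\cA$ if it is contained in some $A_i$.
It has depth at most $r+1$ if $M=L\cup L'$, where $L$ and $L'$ are convex bodies of depth at most $r$.
We write $\dep(M;\cA)$, or just $\dep(M)$, for the least such $r$, and set it to $\infty$ if there is none.
\end{defn}

The pieces $L$ and $L'$ may overlap, coincide or be empty.
Enlarging the family $\cA$ cannot increase depth.
Depth is also \define{monotone}: if $M'\subseteq M$, then $\dep(M')\leq\dep(M)$, as one sees by intersecting every piece with $M'$.

\begin{lem}\label{lem:depthIE}
If $K=A_1\cup\cdots\cup A_m$ is convex and has finite depth, then every valuation satisfies \eqref{eq:IE} for this cover.
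\end{lem}
\begin{proof}
Given a valuation $\varphi$, define
\[
\delta(M)=\sum_{I\subseteq\{1,\ldots,m\}}(-1)^{|I|}\,\varphi\Big(M\cap\bigcap_{i\in I}A_i\Big),
\]
where the term with $I=\varnothing$ is $\varphi(M)$.
Each term is a valuation in $M$, so $\delta$ is a valuation.
If $M\subseteq A_i$, then the terms for $I$ and $I\cup\{i\}$ cancel in pairs and $\delta(M)=0$.
Suppose that $\delta$ vanishes on bodies of depth at most $r$, and let $M=L\cup L'$ with $L$ and $L'$ of depth at most $r$.
By monotonicity $L\cap L'$ also has depth at most $r$, so $\delta(M)=\delta(L)+\delta(L')-\delta(L\cap L')=0$.
By induction $\delta(K)=0$, which is \eqref{eq:IE}.
\end{proof}

For covers by polytopes it is enough to split along hyperplanes.
The next example shows that this is not so in general.

\begin{ex}\label{ex:disk}
Let $K$ be the unit disk and let $J_n$ be the boundary arc with angles in $[2\pi/(n+1),2\pi/n]$.
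For $i=1,2,3$, let $A_i$ be the closed convex hull of the origin and the arcs $J_n$ with $n\equiv i \pmod 3$.
These three bodies cover $K$, and an interior point of $J_n$ lies in only one of them.
Finitely many lines meet the circle in finitely many points.
So after any finite number of straight cuts, some piece contains $J_n$ for all large $n$, and this piece lies in no $A_i$.
\end{ex}

We therefore need a way to act on many places in a single round.
The following lemma provides one.
It applies when the places are hidden from one another by a body that all the $A_i$ share.

\begin{lem}[Splitting in Parallel]\label{lem:parallel}
Let $C$ be a nonempty convex body contained in every $A_i$.
Let $P_1,\ldots,P_s$ be convex bodies of depth at most $r$, and suppose that every segment from a point of $P_k$ to a point of $P_l$ meets $C$ whenever $k\neq l$.
Then
\[
\dep\big(\conv(C\cup P_1\cup\cdots\cup P_s)\big)\leq r+\lceil\log_2m\rceil.
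\]
\end{lem}
\begin{proof}
For a tuple $\mathbf{L}=(L_1,\ldots,L_s)$ of convex bodies with $L_k\subseteq P_k$, set
\[
\Lambda(\mathbf{L})=\conv(C\cup L_1\cup\cdots\cup L_s).
\]
We first claim that
\begin{equation}\label{eq:union}
\Lambda(\mathbf{L})=\bigcup_{k=1}^s\conv(C\cup L_k).
\end{equation}
Write a point of $\Lambda(\mathbf{L})$ as a convex combination $\gamma c+\sum_k\beta_kx_k$, with $c\in C$ and $x_k\in L_k$, using as few positive $\beta_k$ as possible.
Suppose that $\beta_k,\beta_l>0$ for some $k\neq l$.
By hypothesis $c'=(1-\tau)x_k+\tau x_l$ lies in $C$ for some $\tau\in[0,1]$.
Let $\sigma$ be the largest number with $\sigma(1-\tau)\leq\beta_k$ and $\sigma\tau\leq\beta_l$.
Remove weight $\sigma(1-\tau)$ from $x_k$ and weight $\sigma\tau$ from $x_l$, give weight $\sigma$ to $c'$, and merge $c'$ with $c$.
This represents the same point with fewer positive $\beta$'s, which is a contradiction.
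So at most one $\beta_k$ is positive, and \eqref{eq:union} follows.

If $L$ is convex, then $\conv(C\cup L)$ is the union of $C$ and the segments from $C$ to $L$.
Combining this with \eqref{eq:union}, we find that
\begin{equation}\label{eq:split}
\Lambda(\mathbf{L})=\Lambda(\mathbf{L}')\cup\Lambda(\mathbf{L}'')
\qquad\text{whenever}\qquad L_k=L'_k\cup L''_k\text{ for all }k.
\end{equation}

We now show by induction on $r$ that $\dep(\Lambda(\mathbf{L}))\leq r+\lceil\log_2m\rceil$ whenever every $L_k$ has depth at most $r$.
The inductive step is \eqref{eq:split}.
For $r=0$, choose indices $i(k)$ with $L_k\subseteq A_{i(k)}$.
For $T\subseteq\{1,\ldots,m\}$, let $\mathbf{L}^T$ be the tuple obtained by replacing $L_k$ with $\varnothing$ whenever $i(k)\notin T$.
By \eqref{eq:split} we have $\Lambda(\mathbf{L}^{T\cup T'})=\Lambda(\mathbf{L}^T)\cup\Lambda(\mathbf{L}^{T'})$.
Moreover $\Lambda(\mathbf{L}^{\{i\}})\subseteq A_i$, since $C\subseteq A_i$.
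Halving the index set $\lceil\log_2m\rceil$ times completes the proof.
\end{proof}

When the $A_i$ share no point, we can instead reduce their number.

\begin{lem}[Covers without a Common Point]\label{lem:separate}
Suppose that $A_1,\ldots,A_k$ are nonempty and have empty intersection.
Then there are sets $G_1,\ldots,G_k$, each a closed half-space or $\R^d$ or $\varnothing$, such that $G_i\cap A_i=\varnothing$ and
\[
\dep(M)\leq k+\max_{1\leq i\leq k}\dep(M\cap G_i)
\]
for every convex body $M$.
\end{lem}
\begin{proof}
The compact convex set $A_1\times\cdots\times A_k$ misses the diagonal subspace of $(\R^d)^k$.
Strict separation gives linear functionals $\ell_i$ on $\R^d$ with $\sum_i\ell_i=0$ and $\sum_i\max_{A_i}\ell_i<0$.
Choose $c_i>\max_{A_i}\ell_i$ with $\sum_ic_i<0$, and let $G_i=\{\ell_i\geq c_i\}$.
Put $M_0=M$ and $M_i=M_{i-1}\cap\{\ell_i\leq c_i\}$.
Then $M_{i-1}=M_i\cup(M_{i-1}\cap G_i)$.
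Also $M_k=\varnothing$, because a point $x\in M_k$ would satisfy $0=\sum_i\ell_i(x)\leq\sum_ic_i<0$.
The bound follows from monotonicity.
\end{proof}

These two lemmas already extend Volland's theorem to covers by arbitrary convex bodies.

\begin{thm}\label{thm:polytope}
A polytope in $\R^d$ has finite depth with respect to any finite family of convex bodies that covers it.
Consequently, every valuation on $\K^d$ satisfies \eqref{eq:IE} whenever $K$ is a polytope.
\end{thm}
\begin{proof}
We use induction on $\dim K$ and then on $m$.
The claim is trivial if $K$ has at most one point or if $m=1$.
Replacing $A_i$ by $A_i\cap K$ and discarding empty sets, we may assume that $\varnothing\neq A_i\subseteq K$.
If the $A_i$ have no common point, apply Lemma~\ref{lem:separate}.
Each $K\cap G_i$ is a polytope covered by $m-1$ of the bodies, so it has finite depth.

Otherwise let $o$ be a common point.
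The polytope $K$ is the union of the pyramids $\conv(\{o\}\cup F)$ over those facets $F$ that do not contain $o$.
Each facet has finite depth by induction.
So does each pyramid, by Lemma~\ref{lem:parallel} with $C=\{o\}$ and $s=1$.
Working in the affine hull of $K$, cut successively along all facet hyperplanes of these pyramids, splitting a piece only when the hyperplane meets its interior.
After finitely many rounds each piece lies in a single pyramid, and hence has finite depth.
The last assertion is Lemma~\ref{lem:depthIE}.
\end{proof}

We close this section by noting that although the values of a valuation need not pass to a limit, a uniform bound on depth does.
Let $B$ denote the closed unit ball and write $\cA+\epsilon B$ for the family $(A_i+\epsilon B)_i$.

\begin{lem}[Depth Passes to Limits]\label{lem:limit}
Let $M_j$ be nonempty convex bodies that converge to $M$ in the Hausdorff metric, and let $\epsilon_j\to0$.
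If $\dep(M_j;\cA+\epsilon_jB)\leq r$ for all $j$, then $\dep(M;\cA)\leq r$.
\end{lem}
\begin{proof}
We use induction on $r$.
If $r=0$, then some index $i$ satisfies $M_j\subseteq A_i+\epsilon_jB$ for infinitely many $j$, and so $M\subseteq A_i$.
If $r>0$, write $M_j=L_j\cup L_j'$ with both pieces of depth at most $r-1$.
We may take both to be nonempty, since an empty piece can be replaced by the other one.
By the Blaschke selection theorem we may pass to a subsequence along which $L_j\to L$ and $L_j'\to L'$.
Unions are continuous in the Hausdorff metric, so $M=L\cup L'$.
The inductive hypothesis applies to $L$ and $L'$.
\end{proof}

\section{The Sufficiency of Two Sets in the Plane}\label{sec:plane}

We now come to our main result.
Its proof has three steps.
First we thicken the cover slightly, so that the circle of directions around a common point falls into finitely many strata, each of which is handled by a single $A_i$.
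This records the cover as a word in $m$ letters.
Next we show that two adjacent stretches of the word, each containing every letter, hide the two sides from one another in the sense of Lemma~\ref{lem:parallel}.
Finally we use induction on the number of letters.
This way of cutting up a word is familiar from Simon's factorization forests~\cite{Simon}.

Until the proof of Theorem~\ref{thm:depth} we work in the following setting.
The body $M\subset\R^2$ has the origin $o$ in its interior, every $A_i$ contains $o$, and the interiors of the $A_i$ cover $M$.
We write $\gamma(\theta)$ for the boundary point of $M$ at polar angle $\theta$.
For a closed interval of angles $I$ of length at most $\pi/2$, the \define{sector}
\[
M_I=\bigcup_{\theta\in I}[o,\gamma(\theta)]
\]
is a convex body, since it is the intersection of $M$ with a closed convex cone.

\begin{defn}
A \define{labelled stratification} of such an interval is a subdivision into finitely many closed intervals of positive length, called \define{strata}, together with a label $i$ for each stratum $S$ such that $\gamma(S)\subseteq A_i$.
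A \define{run} is a union of consecutive strata.
\end{defn}

A labelled stratification exists by the Lebesgue number lemma, because $\gamma$ is continuous and the interiors of the $A_i$ cover its image.
If $S$ has label $i$, then the whole sector $M_S$ lies in $A_i$, because $A_i$ contains $o$.
We fix one labelled stratification of an interval of length $\pi/2$.

\begin{lem}[Two Full Runs Block the View]\label{lem:block}
Let $T$ be a nonempty set of labels and let $C=\bigcap_{i\in T}A_i$.
Let $R_1,R_2,R_3,R_4$ be runs with disjoint interiors, listed in increasing order, with $R_2$ and $R_3$ adjacent.
Suppose that every label in $T$ occurs in both $R_2$ and $R_3$.
Then every segment from $M_{R_1}$ to $M_{R_4}$ meets $C$.
\end{lem}
\begin{proof}
Let $x\in M_{R_1}$ and $y\in M_{R_4}$.
Since $o\in C$, we may assume that neither point is $o$.
Let $\theta_0$ be the common endpoint of $R_2$ and $R_3$.
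The segment $[x,y]$ crosses the ray of angle $\theta_0$ at a point $w$.
We will show that $w\in A_i$ for each $i\in T$.

Choose $p=\gamma(\alpha)$ and $q=\gamma(\beta)$, where $\alpha$ and $\beta$ are interior points of strata labelled $i$ in $R_2$ and $R_3$ respectively.
Then $p,q\in A_i$.
The angles of $x,p,w,q,y$ are strictly increasing and span at most $\pi/2$.
Let $\psi$ be the linear functional with $\psi(p)=\psi(q)=1$.
We can write $p=\lambda x+\mu q$ with $\lambda,\mu>0$.
Since $p\in(\lambda+\mu)M$, while $p$ is a boundary point of $M$ and $o$ is an interior point, we must have $\lambda+\mu\geq1$.
Applying $\psi$ gives $\psi(x)=(1-\mu)/\lambda\leq1$.
In the same way $\psi(y)\leq1$, and therefore $\psi(w)\leq1$.
Finally $w=ap+bq$ with $a,b\geq0$, and $a+b=\psi(w)\leq1$.
Hence $w\in\conv\{o,p,q\}\subseteq A_i$.
\end{proof}

We can now bound the depth of a sector in terms of the number of labels alone.
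Set
\[
E(k)=\sum_{j=2}^k\big(3+\lceil\log_2j\rceil\big),\qquad\text{so that}\qquad E(1)=0.
\]

\begin{prop}\label{prop:word}
Let $I$ be a run, let $T$ be the set of labels that occur in it, and let $k=|T|$.
Then $M_I$ has depth at most $E(k)$ with respect to the family $(A_i)_{i\in T}$.
\end{prop}
\begin{proof}
We use induction on $k$.
If $k=1$, then $M_I$ lies in a single $A_i$.
Let $k\geq2$, measure all depths with respect to $(A_i)_{i\in T}$, and put $C=\bigcap_{i\in T}A_i$.

Reading $I$ from left to right, repeatedly cut off the shortest initial run that contains all $k$ labels.
Call the resulting runs \define{blocks}.
If some strata are left over at the end, they form one more block, which has fewer than $k$ labels.
A block with all $k$ labels is the union of its last stratum and a run with $k-1$ labels.
Thus every block is a union of at most two runs, each having fewer than $k$ labels.

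Now pair off consecutive blocks to form runs $I_1,\ldots,I_s$, where $I_s$ may consist of a single block.
Write $P_j=M_{I_j}$.
Each $I_j$ is a union of at most four consecutive runs with fewer than $k$ labels.
Two rounds of splitting along rays separate these runs, so the inductive hypothesis gives
\[
\dep(P_j)\leq E(k-1)+2.
\]

For $j<s$, the run $I_j$ consists of two adjacent blocks that each contain all of $T$.
If $l\geq j+2$, then $I_{j+1}$ is such a run and lies between $I_j$ and $I_l$.
By Lemma~\ref{lem:block}, every segment from $P_j$ to $P_l$ meets $C$.
So Lemma~\ref{lem:parallel} applies to both of the bodies
\[
L=\conv\Big(C\cup\bigcup_{j\text{ odd}}P_j\Big),\qquad L'=\conv\Big(C\cup\bigcup_{j\text{ even}}P_j\Big),
\]
and shows that they have depth at most $E(k-1)+2+\lceil\log_2k\rceil$.
(If $s=1$, then $L'=C$ has depth $0$.)
The sectors $P_j$ cover $M_I$, so $M_I=(M_I\cap L)\cup(M_I\cap L')$.
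By monotonicity,
\[
\dep(M_I)\leq E(k-1)+3+\lceil\log_2k\rceil=E(k).\qedhere
\]
\end{proof}

The bound does not depend on the number of strata, and this is what allows us to undo the thickening.

\begin{thm}\label{thm:depth}
If a convex body $K\subset\R^2$ is covered by convex bodies $A_1,\ldots,A_m$, then
\[
\dep(K)\leq D(m)=m\,\big(3+\lceil\log_2m\rceil\big).
\]
\end{thm}
\begin{proof}
We use induction on $m$, the case $m=1$ being trivial.
As before we may assume that $\varnothing\neq A_i\subseteq K$ for all $i$.

Suppose first that the $A_i$ have no common point.
By Helly's theorem, some two or three of them already have no common point, and we apply Lemma~\ref{lem:separate} to those.
Each body $K\cap G_i$ misses $A_i$, so it is covered by the remaining $m-1$ bodies.
Hence $\dep(K)\leq3+D(m-1)\leq D(m)$.

Now suppose that there is a common point, which we take as the origin $o$.
For $\epsilon>0$, the body $M=K+\epsilon B$ has $o$ in its interior and is covered by the interiors of the bodies $A_i+2\epsilon B$.
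We are therefore in the setting above.
Two rounds of splitting along the coordinate axes cut $M$ into four sectors of angle $\pi/2$, and Proposition~\ref{prop:word} applies to each.
Thus
\[
\dep(K+\epsilon B;\ \cA+2\epsilon B)\leq E(m)+2\leq D(m).
\]
Letting $\epsilon\to0$ and applying Lemma~\ref{lem:limit} gives $\dep(K;\cA)\leq D(m)$.
\end{proof}

\begin{thm}\label{thm:main}
Every valuation on the convex bodies of $\R^2$, with values in any abelian group, is fully additive.
In particular, it extends uniquely to an additive function on the convex ring, and it factors through the Euler Characteristic Transform by a homomorphism.
\end{thm}
\begin{proof}
Theorem~\ref{thm:depth} and Lemma~\ref{lem:depthIE} give full additivity.
The other assertions follow from Theorems~\ref{thm:groemer} and~\ref{thm:injective}.
\end{proof}

Depth refers only to convexity, so the theorem carries over to the other classical two-dimensional settings.

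\begin{cor}\label{cor:other}
Every valuation on one of the following families is fully additive:
\begin{enumerate}
\item the closed convex cones in $\R^3$, or equivalently the closed convex subsets of $S^2$;
\item the closed, possibly unbounded, convex subsets of $\R^2$;
\item the compact convex subsets of the hyperbolic plane.
\end{enumerate}
\end{cor}
\begin{proof}
The definition of depth and the proof of Lemma~\ref{lem:depthIE} apply to any family that is closed under intersection.
So it is enough to show that every finite cover has finite depth.

For (1), three rounds of splitting along coordinate planes place each piece in a closed octant.
Closed convex cones in an octant correspond to convex bodies in the triangle where that octant meets $\{|x_1|+|x_2|+|x_3|=1\}$.
This correspondence respects unions and intersections, so Theorem~\ref{thm:depth} applies.

For (2), identify $\R^2$ with the plane $\{x_3=1\}$.
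The closed cone generated by $K$ is covered by the closed cones generated by the $A_i$, and each of these cones meets the plane in the set that generated it.
Split the cone as in (1) and intersect all the pieces with the plane.

For (3), use the Klein model, in which hyperbolic and Euclidean convexity agree.
All the pieces given by Theorem~\ref{thm:depth} are subsets of $K$, so they lie in the model.
\end{proof}

\section{Future Directions}

We end with some questions that our methods leave open.

\begin{itemize}
\item The most pressing case is $d=3$.
The lemmas of Section~\ref{sec:splitting} hold in every dimension, but Lemma~\ref{lem:block} depends on the directions being ordered.
On $S^2$ the labels form a planar map rather than a word, and a segment can pass around a region that contains every label.
Is the depth of a three-dimensional convex body bounded in terms of the number of bodies that cover it?
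Our planar argument gives no reason to expect such a bound in all dimensions.

\item We have not tried to optimize Theorem~\ref{thm:depth}.
A polygon cut into $m$ triangles from an interior point needs at least $\log_2m$ rounds, while our upper bound has order $m\log m$.
What is the true order of growth?

\item Proposition~\ref{prop:sort} shows that all valuations on $\K^d$ are fully additive if no class $[M]$ is a zero divisor in $\U$.
For which individual bodies $M$ in $\R^d$ is multiplication by $[M]$ injective?
An answer for a large class of bodies would remove the thickening in Theorem~\ref{thm:tM} for a large class of relations.
\end{itemize}

\end{document}
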